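\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newenvironment{clproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\tw{\operatorname{tw}}
\newcommand\simw{\operatorname{simw}}
\newcommand\simval{\operatorname{sim}}

\begin{document}
\title{Sim-width of graphs with one forbidden induced subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergougnoux, Korhonen, and Razgon (WG 2023) showed that $P_6$-free graphs have unbounded sim-width, and left open whether $P_5$-free graphs have bounded sim-width.
We answer this in the negative, and settle the same question for every forbidden induced subgraph.
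We prove that:
\begin{itemize}
\item $H$-free graphs have bounded sim-width if and only if $H$ is an induced subgraph of $P_4$, of $P_3+P_1$, or of $sP_2$ for some $s$,
\item for every graph $H$ other than $P_5$, the largest sim-width of an $H$-free graph on at most $n$ vertices is $O(1)$, $\Theta(\sqrt n)$, or $\Theta(n)$, and we determine which case occurs,
\item for $H=P_5$, it is $\Omega(n^{1/3})$ and $O(n^{3/7}\log n)$.
\end{itemize}
Thus $P_5$ is the only graph whose exclusion gives unbounded sim-width of order $o(\sqrt n)$.
Its exact exponent remains open.
The $P_5$-free examples are obtained by mapping an expander into the incidence graph of a projective plane.
\end{abstract}

\section{Introduction}\label{sec:intro}

Bounding a width parameter and forbidding an induced subgraph are two standard ways to make hard graph problems tractable.
When a hereditary class admits efficient algorithms, it is natural to ask whether some width parameter accounts for them.
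For a single forbidden induced subgraph $H$, the familiar parameters explain little.
The class of $H$-free graphs has bounded clique-width only if $H$ is an induced subgraph of the path $P_4$~\cite{DP}.
The same is true for the much more general mim-width of Vatshelle~\cite{Vatshelle}, as shown by Brettell, Horsfield, Munaro, Paesani, and Paulusma~\cite{BHMPP}.

Kang, Kwon, Str{\o}mme, and Telle~\cite{KKST} introduced \emph{sim-width}, which is more general still.
Like mim-width, it is defined by recursively splitting the vertex set in two and measuring the worst cut that appears.
The measure of a cut is the largest number of crossing edges that form an induced matching of the whole graph.
Chordal graphs and co-comparability graphs have sim-width at most $1$ but unbounded mim-width~\cite{KKST}.
In spite of this generality, bounded sim-width has strong consequences.
It gives a quasi-polynomial time algorithm for \textsc{Maximum Independent Set}~\cite{BKR}, and a polynomial time algorithm for \textsc{List $k$-Coloring} when a decomposition is available~\cite{MY}.
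It also implies $\chi$-boundedness; see Nikabadi and Rz\k{a}\.zewski~\cite{NR3} and the references there.

The class of $P_5$-free graphs behaves in much the same way.
Both \textsc{Maximum Independent Set}~\cite{LVV} and \textsc{List $k$-Coloring}~\cite{HKLSS} are solvable on it in polynomial time, and it is $\chi$-bounded~\cite{Gyarfas}.
Moreover, its members of bounded clique number have bounded mim-width~\cite{BHMP}.
Bergougnoux, Korhonen, and Razgon~\cite[Section 5]{BKR} constructed $n$-vertex $P_6$-free graphs of sim-width $\Omega(\sqrt n)$, and stated the case of $P_5$-free graphs as an open problem.

In this paper we solve this problem, and classify all forbidden induced subgraphs.

\begin{theorem}\label{thm:dichotomy}
The class of $H$-free graphs has bounded sim-width if and only if $H$ is an induced subgraph of $P_4$, of $P_3+P_1$, or of $sP_2$ for some $s\ge1$.
In particular, $P_5$-free graphs have unbounded sim-width.
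\end{theorem}

We also study how fast the sim-width can grow.
Let $\sigma_H(n)$ be the largest sim-width of an $H$-free graph on at most $n$ vertices.
Throughout the paper, constants in asymptotic notation may depend on $H$.

\begin{theorem}\label{thm:main}
Let $H$ be a non-empty graph.
\begin{enumerate}[(1)]
\item If $H$ is an induced subgraph of $P_4$, of $P_3+P_1$, or of some $sP_2$, then $\sigma_H(n)=O(1)$.
\item If $H=P_5$, then $\sigma_H(n)=\Omega(n^{1/3})$ and $\sigma_H(n)=O(n^{3/7}\log n)$.
\item If $H$ is $P_3+(s+1)P_1$, $P_4+sP_1$, or $P_5+sP_1$ for some $s\ge1$, then $\sigma_H(n)=\Theta(\sqrt n)$.
\item In all other cases, $\sigma_H(n)=\Theta(n)$.
\end{enumerate}
\end{theorem}

The order of growth is therefore determined for every $H$ except $P_5$.
For $P_5$ our two bounds do not match, but they separate it from all other graphs.
They also rule out a polylogarithmic bound on sim-width as an explanation for the algorithms above.

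The proof has three main parts.
Firstly, we map a graph of large tree-width into a small bipartite graph $\Gamma$, so that distinct edges have distinct images, and use this map to add edges to its line graph.
The resulting graph has large sim-width, and any induced $P_5$ in it gives a cycle of length $4$ in $\Gamma$.
Secondly, we show that in a $(P_5+sP_1)$-free graph every closed neighborhood defines a cut of bounded measure, and we combine $O(\sqrt n)$ such cuts to reach a very dense graph.
Thirdly, we improve on this for $P_5$-free graphs by choosing a cut that is crossed by few disjoint large induced matchings, and then moving these matchings to one side.

Several ingredients come from earlier work.
Lemma~\ref{lem:mixed} is a standard observation on $P_5$-free graphs, and we use the path argument of Gy\'arf\'as~\cite{Gyarfas}.
The improved upper bound uses a maximum-degree procedure in the style of Kleitman and Winston~\cite{KW}, and double counting in the style of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}.
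For part (4) of Theorem~\ref{thm:main} we add edges between color classes of a sparse graph of large tree-width.
Constructions of this kind were used for mim-width in~\cite{BHMPP,MY}, building on Mengel~\cite{Mengel}.

Section~\ref{sec:prelim} fixes notation and collects the known results that we need.
In Section~\ref{sec:lower} we prove the lower bounds in parts (2) and (3) of Theorem~\ref{thm:main}, and in Section~\ref{sec:upper} the corresponding upper bounds.
Section~\ref{sec:all} treats the remaining graphs $H$ and completes the classification.
Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple.
For a vertex $v$ of a graph $G$, the set $N_G[v]$ consists of $v$ and its neighbors, and for $X\subseteq V(G)$ we put $N_G[X]=\bigcup_{v\in X}N_G[v]$.
We write $G[X]$ for the subgraph induced by $X$, and omit subscripts when the graph is clear.
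A vertex $z$ \emph{distinguishes} an edge $uv$ if $z\notin\{u,v\}$ and $z$ is adjacent to exactly one of $u$ and $v$.
An edge \emph{crosses} a set $A$ if it has exactly one end in $A$.
For a matching $M$, let $V(M)$ be the set of ends of its edges.
The matching is \emph{induced} if $G[V(M)]$ has no edges outside $M$.

\subsection{Graph classes}

We write $P_k$ for the path on $k$ vertices, $G_1+G_2$ for the disjoint union of $G_1$ and $G_2$, and $sG$ for the disjoint union of $s$ copies of $G$.
A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$.
If $H$ is an induced subgraph of $H'$, then every $H$-free graph is $H'$-free, and so $\sigma_H(n)\le\sigma_{H'}(n)$.
A class is \emph{hereditary} if it is closed under taking induced subgraphs.
A graph is \emph{cubic} if all its vertices have degree $3$.

\subsection{Width parameters}

For $A\subseteq V(G)$, let $\simval_G(A)$ be the largest size of an induced matching of $G$ all of whose edges cross $A$.

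A \emph{branch-decomposition} of a finite set $V$ is a tree whose internal nodes have degree $3$, together with a bijection between its leaves and $V$.
Each edge of the tree splits the leaves, and hence $V$, into two sets, which are said to be \emph{displayed}.
The \emph{sim-width} $\simw(G)$ is the least $w$ such that some branch-decomposition of $V(G)$ satisfies $\simval_G(A)\le w$ for every displayed set $A$.
It is $0$ when $\abs{V(G)}\le1$.

\begin{lemma}\label{lem:basic}
Let $G$ be a graph and $A,B\subseteq V(G)$.
\begin{enumerate}[(1)]
\item $\simval_G(V(G)\setminus A)=\simval_G(A)\le\abs A$.
\item If $C$ is $A\cup B$, $A\cap B$, or $A\setminus B$, then $\simval_G(C)\le\simval_G(A)+\simval_G(B)$.
\item If $A\subseteq B$, then $\simval_G(A)\le\simval_G(B)+\simval_{G[B]}(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement is clear.
In (2), an edge crossing $C$ crosses $A$ or $B$.
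In (3), an edge crossing $A$ either crosses $B$ or lies in $G[B]$.
\end{proof}

A set $A$ of vertices of an $n$-vertex graph is \emph{balanced} if $n/10\le\abs A\le9n/10$.
Our upper bounds use the following lemma.

\begin{lemma}\label{lem:recursion}
Let $\mathcal C$ be a hereditary class, let $\varepsilon>0$ and $n_0\ge2$, and let $g\ge1$ be a non-decreasing function.
Suppose that every $G\in\mathcal C$ on $n\ge n_0$ vertices has a balanced set $A$ with $\simval_G(A)\le n^\varepsilon g(n)$.
Then the $n$-vertex graphs in $\mathcal C$ have sim-width $O(n^\varepsilon g(n))$.
\end{lemma}
\begin{proof}
Starting from $V(G)$, recursively split each set $X$ with $\abs X\ge n_0$ by applying the assumption to $G[X]$.
Split smaller sets arbitrarily, down to single vertices.
Suppressing the root of the resulting binary tree gives a branch-decomposition.
Each displayed set, or its complement, is the last term of a chain $V(G)=X_0\supseteq X_1\supseteq\dots\supseteq X_k$ in this recursion.
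If $\abs{X_k}<n_0$, then $\simval_G(X_k)<n_0$.
Otherwise $\abs{X_i}\le(9/10)^in$ for all $i$, and Lemma~\ref{lem:basic} gives
\[
\simval_G(X_k)\le\sum_{i=0}^{k-1}\simval_{G[X_i]}(X_{i+1})\le n^\varepsilon g(n)\sum_{i\ge0}(9/10)^{\varepsilon i}.\qedhere
\]
\end{proof}

We write $\tw(W)$ for the tree-width of a graph $W$.
It does not increase under taking minors, and deleting an edge decreases it by at most $1$.
For lower bounds we use its relations to branch-width and to maximum matching width.

\begin{theorem}\label{thm:tw}
Let $W$ be a graph with $\tw(W)\ge2$.
\begin{enumerate}[(1)]
\item \textup{(Robertson and Seymour~\cite{RS})} Every branch-decomposition of $E(W)$ displays a set $A$ such that at least $\frac23\tw(W)$ vertices of $W$ are incident both with an edge in $A$ and with an edge outside $A$.
\item \textup{(Vatshelle~\cite{Vatshelle}; see also~\cite{JST})} Every branch-decomposition of $V(W)$ displays a set that is crossed by a matching of $W$ of size at least $\frac13\tw(W)$.
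\end{enumerate}
\end{theorem}

Marcus, Spielman, and Srivastava~\cite{MSS} obtained bipartite Ramanujan graphs by repeatedly taking $2$-lifts of a complete bipartite graph.
Starting from $K_{3,3}$ gives cubic graphs of second eigenvalue at most $2\sqrt2$.
These are expanders~\cite{AM}, and expanders have tree-width proportional to their order~\cite{GM}.
This gives the following.

\begin{theorem}\label{thm:expander}
There is a constant $\gamma\in(0,1]$ such that for every $j\ge0$, there is a bipartite cubic graph on $k=6\cdot2^j$ vertices with tree-width at least $\gamma k$.
\end{theorem}

\section{Lower bound of sim-width on folded line graphs}\label{sec:lower}

In this section we prove the following.

\begin{proposition}\label{prop:lower}
We have $\sigma_{P_5}(n)=\Omega(n^{1/3})$.
If $H$ is $P_3+2P_1$ or $P_4+P_1$, then $\sigma_H(n)=\Omega(\sqrt n)$.
\end{proposition}

One construction serves for all three graphs.
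Let $W$ be a graph and let $\Gamma$ be a bipartite graph.
A \emph{folding} of $W$ into $\Gamma$ is a map $\varphi:V(W)\to V(\Gamma)$ that sends edges to edges, and distinct edges to distinct edges.
The \emph{folded line graph} $L(W,\varphi)$ has vertex set $E(W)$, and two distinct edges $e,f$ of $W$ are \emph{non-adjacent} in it exactly when
\begin{itemize}
\item $e$ and $f$ have no common end in $W$, and
\item $\varphi(e)$ and $\varphi(f)$ have a common end in $\Gamma$.
\end{itemize}
Note that $L(W,\varphi)$ has at most $\abs{E(\Gamma)}$ vertices.
For $a\in V(\Gamma)$, let $E_a$ be the set of edges $e$ of $W$ such that $a$ is an end of $\varphi(e)$.

\subsection{Properties of folded line graphs}

\begin{lemma}\label{lem:structure}
Let $G=L(W,\varphi)$.
\begin{enumerate}[(1)]
\item Two distinct members of $E_a$ are adjacent in $G$ if and only if they have the same end in $\varphi^{-1}(a)$. In particular, $G[E_a]$ is $P_3$-free.
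\item Every independent set of $G$ of size at least $2$ is contained in $E_a$ for exactly one $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each member of $E_a$ has exactly one end in $\varphi^{-1}(a)$.
If these ends agree for $e$ and $f$, then $e$ and $f$ are adjacent.
If they differ, then the other ends differ as well, because $\varphi(e)\ne\varphi(f)$, and so $e$ and $f$ are non-adjacent.
This proves (1).

The image of an independent set consists of distinct, pairwise intersecting edges of $\Gamma$.
As $\Gamma$ has no triangle, they have exactly one common end.
This proves (2).
\end{proof}

\begin{lemma}\label{lem:free}
The graph $L(W,\varphi)$ is $(P_3+2P_1)$-free and $(P_4+P_1)$-free.
If $\Gamma$ has no cycle of length $4$, then it is also $P_5$-free.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:structure}(2), two independent sets with two common vertices lie in the same set $E_a$.

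Suppose that a path $p_1p_2p_3$ and vertices $y,z$ induce $P_3+2P_1$.
The three independent sets $\{y,z,p_i\}$ lie in the same $E_a$, so $G[E_a]$ contains an induced $P_3$, where $G=L(W,\varphi)$.
This contradicts Lemma~\ref{lem:structure}(1).
If a path $p_1p_2p_3p_4$ and a vertex $z$ induce $P_4+P_1$, then the independent sets $\{z,p_1,p_3\}$, $\{z,p_1,p_4\}$, and $\{z,p_2,p_4\}$ give the same contradiction.

Finally, let $p_1p_2p_3p_4p_5$ be an induced path, and choose $a$ with $p_1,p_3,p_5\in E_a$.
Since $G[E_a]$ is $P_3$-free, neither $p_2$ nor $p_4$ is in $E_a$.
Write $\varphi(p_1)=ab$ and $\varphi(p_5)=ab'$, so $b\ne b'$.
As $p_4$ is not adjacent to $p_1$, and $p_2$ is not adjacent to $p_5$, we have $\varphi(p_4)=bc$ and $\varphi(p_2)=b'c'$ for some $c,c'\ne a$.
These two edges intersect, because $p_2$ and $p_4$ are non-adjacent.
Since $\Gamma$ is bipartite, $c=c'$, and $abcb'$ is a cycle of length $4$.
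\end{proof}

\begin{lemma}\label{lem:foldwidth}
If $\tw(W)\ge2$, then $\simw(L(W,\varphi))\ge\dfrac{2\tw(W)}{3\abs{V(\Gamma)}}$.
\end{lemma}
\begin{proof}
Consider a branch-decomposition of $E(W)$, and let $A$ be the displayed set given by Theorem~\ref{thm:tw}(1).
Among the vertices of $W$ incident with edges on both sides, at least $2\tw(W)/(3\abs{V(\Gamma)})$ have the same image $a$.
For each of these vertices $v$, choose edges $e_v\in A$ and $f_v\notin A$ incident with $v$.
By Lemma~\ref{lem:structure}(1), the pairs $e_vf_v$ form an induced matching of $L(W,\varphi)$.
\end{proof}

\subsection{Folding an expander}

It remains to find a folding in which $\tw(W)$ is proportional to $\abs{E(\Gamma)}$.

\begin{lemma}\label{lem:folding}
There are constants $\delta>0$ and $d_0$ with the following property.
Let $d\ge d_0$, and let $\Gamma$ be a $d$-regular bipartite graph with parts $P$ and $Q$ of size $N$.
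Suppose that for some $\lambda\ge1$, any two distinct vertices of $P$ have exactly $\lambda$ common neighbors.
Then some graph of tree-width at least $\delta Nd$ has a folding into $\Gamma$.
\end{lemma}
\begin{proof}
Let $\gamma$ be as in Theorem~\ref{thm:expander}, and put $\varepsilon=\gamma/144$ and $d_0=168/\gamma$.
Since $N\ge d\ge d_0$, we have $\varepsilon Nd\ge6$.
Thus there is a cubic graph $W_0$ on $k$ vertices with $\varepsilon Nd/2\le k\le\varepsilon Nd$ and $\tw(W_0)\ge\gamma k$.
Obtain $W_1$ by replacing each edge of $W_0$ with a path of length $4$.
Then $W_1$ has $6k$ edges and $\tw(W_1)\ge\gamma k$.
Call the vertices of $W_0$ and the midpoints of these paths \emph{major}, and all other vertices \emph{minor}.
Each minor vertex has two neighbors, both major.

We define a random map $\varphi$.
First send the major vertices to $P$, independently and uniformly.
Then send each minor vertex, independently, to a uniformly chosen common neighbor of the images of its two neighbors.
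Clearly $\varphi$ sends edges to edges.
For an edge $vw$ of $W_1$ with $v$ major, and an edge $ab$ of $\Gamma$ with $a\in P$, conditioning on the image of the other neighbor of $w$ gives
\[
\Pr[\varphi(w)=b\mid\varphi(v)=a]=\frac1N\left(\frac1d+\frac{d-1}\lambda\right).
\]
This does not depend on $b$.
Hence, given $\varphi(v)$, the vertex $\varphi(w)$ is a uniformly random neighbor of $\varphi(v)$, and $\varphi(vw)$ is a uniformly random edge of $\Gamma$.

Let $vw$ and $v'w'$ be distinct edges of $W_1$, with $v,v'$ major.
Call them \emph{close} if $w$ and $w'$ are equal or have a common neighbor.
Each edge is close to at most $7$ others.
We bound the probability that the two edges have the same image.
\begin{itemize}
\item If they are not close, then their images are independent, and the probability is $1/(Nd)$.
\item If they are close and $v\ne v'$, then it is at most $\Pr[\varphi(v)=\varphi(v')]=1/N\le1/d$.
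\item If $v=v'$, then the other neighbors of $w$ and $w'$ are distinct. So $\varphi(w)$ and $\varphi(w')$ are independent given $\varphi(v)$, and the probability is $1/d$.
\end{itemize}
The expected number of edges that share their image with another edge is therefore at most
\[
6k\left(\frac7d+\frac{6k}{Nd}\right)\le k\left(\frac{42}d+36\varepsilon\right)\le\frac{\gamma k}2.
\]
Fix $\varphi$ with at most $\gamma k/2$ such edges, and delete all of them from $W_1$.
Then $\varphi$ is a folding of the remaining graph, whose tree-width is at least $\gamma k/2\ge\gamma\varepsilon Nd/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\Gamma$ be as in Lemma~\ref{lem:folding}, with $d$ large.
By Lemma~\ref{lem:foldwidth}, we obtain a folded line graph on at most $Nd$ vertices with sim-width at least $\delta d/3$.

Taking $\Gamma=K_{d,d}$ with $d=\lfloor\sqrt n\rfloor$ gives sim-width $\Omega(\sqrt n)$.
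By Lemma~\ref{lem:free}, this graph is $(P_3+2P_1)$-free and $(P_4+P_1)$-free.

For $P_5$, let $q$ be the largest power of $2$ with $(q+1)^3\le n$, and let $\Gamma$ be the incidence graph of a projective plane of order $q$.
Here $N=q^2+q+1$, $d=q+1$, and $\lambda=1$, so $Nd\le n$ and $d=\Omega(n^{1/3})$.
As $\Gamma$ has no cycle of length $4$, the folded line graph is $P_5$-free.
\end{proof}

\section{Sim-width of $(P_5+sP_1)$-free graphs}\label{sec:upper}

In this section we prove two upper bounds.

\begin{proposition}\label{prop:sqrt}
For every fixed $s\ge0$, the $(P_5+sP_1)$-free graphs on $n$ vertices have sim-width $O(\sqrt n)$.
\end{proposition}

\begin{proposition}\label{prop:p5}
The $P_5$-free graphs on $n$ vertices have sim-width $O(n^{3/7}\log n)$.
\end{proposition}

Both proofs start by passing to a large induced subgraph in which every vertex has few non-neighbors.

\subsection{Reduction to dense graphs}

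\begin{lemma}\label{lem:mixed}
In a $(P_5+sP_1)$-free graph $G$, every vertex $z$ distinguishes at most $s+1$ edges of any induced matching.
In particular, $\simval_G(N[z])\le s+1$.
\end{lemma}
\begin{proof}
Suppose $z$ distinguishes edges $u_1v_1,\dots,u_{s+2}v_{s+2}$ of an induced matching, and is adjacent to each $v_i$.
Then the path $u_1v_1zv_2u_2$ and the vertices $u_3,\dots,u_{s+2}$ induce $P_5+sP_1$.
The second statement follows because $z$ distinguishes every edge crossing $N[z]$.
\end{proof}

We use the Gy\'arf\'as path argument in the following form.

\begin{lemma}[Gy\'arf\'as~\cite{Gyarfas}; see also {\cite[Section 3]{NR2}}]\label{lem:gyarfas}
Every graph $G$ has a possibly empty induced path $P$ such that each component of $G-N[V(P)]$ has at most $\abs{V(G)}/2$ vertices.
\end{lemma}

\begin{lemma}\label{lem:dense}
Let $G$ be a $(P_5+sP_1)$-free graph on $n$ vertices, let $1\le\Delta\le n$, and put $c=(s+1)(2s+6)$.
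Then there is a set $X\subseteq V(G)$ with $\simval_G(X)\le cn/\Delta$ such that either
\begin{enumerate}[(1)]
\item $X$ is balanced, or
\item $\abs X>9n/10$, and $\abs{X\setminus N[z]}<\Delta$ for every $z\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mixed}, we may assume that no set $N[z]$ is balanced.
Let $S$ be the set of vertices $z$ with $\abs{N[z]}<n/10$.
Every vertex $z\notin S$ has $\abs{N[z]}>9n/10$.
An edge $uv$ with $u\in S$ and $v\notin S$ is distinguished by all vertices of $N[v]\setminus N[u]$, and there are more than $4n/5$ of them.
Counting pairs of a vertex and an edge that it distinguishes, Lemma~\ref{lem:mixed} gives $\simval_G(S)\le2(s+1)$.

\medskip\noindent\textbf{Case 1. $\abs S\ge n/2$.}
Let $p_1\dots p_k$ be the path given by Lemma~\ref{lem:gyarfas} for $G[S]$.
Since $P_{2s+5}$ contains an induced $P_5+sP_1$, we have $k\le2s+4$.
Put $A_i=S\cap N[\{p_1,\dots,p_i\}]$ for $0\le i\le k$, and $R=S\setminus N[\{p_1,\dots,p_k\}]$.
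By Lemmas~\ref{lem:basic} and~\ref{lem:mixed}, $\simval_G(A_i)\le c$ for all $i$, and $\simval_G(R)\le c$.

The sizes of consecutive sets $A_i$ differ by less than $n/10$.
So if $\abs{A_k}\ge n/10$, then some $A_i$ is balanced.
Otherwise $\abs R>2n/5$, and we let $X$ be a minimal union of components of $G[R]$ with $\abs X\ge n/10$.
Then $\abs X\le n/10+n/2$ and $\simval_G(X)\le\simval_G(R)$, so (1) holds.

\medskip\noindent\textbf{Case 2. $\abs S<n/2$.}
Start with $X=V(G)\setminus S$.
As long as some $z\in X$ satisfies $\abs{X\setminus N[z]}\ge\Delta$, replace $X$ with $X\cap N[z]$.
There are at most $n/\Delta$ steps, so throughout the process
\[
\simval_G(X)\le(s+1)(2+n/\Delta)\le cn/\Delta.
\]
Initially $\abs X>n/2$, and each step removes fewer than $n/10$ vertices.
Hence either $X$ is balanced at some moment, or $\abs X>9n/10$ at all times.
In the latter case the final set satisfies (2).
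\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sqrt}]
By Lemma~\ref{lem:recursion}, it suffices to find, for $n\ge2$, a balanced set $A$ with $\simval_G(A)=O(\sqrt n)$.
Apply Lemma~\ref{lem:dense} with $\Delta=\sqrt n$.
We may assume that outcome (2) holds.
Then every induced matching of $G[X]$ has at most $\sqrt n+1$ edges.
By Lemma~\ref{lem:basic}(3), any set $A\subseteq X$ of size $\lfloor n/2\rfloor$ is as required.
\end{proof}

\subsection{A smaller bound for $P_5$-free graphs}

For $P_5$-free graphs there is a second restriction on distinguishing vertices.
Its role is similar to that of excluding cycles of length $4$ in Section~\ref{sec:lower}.

\begin{lemma}\label{lem:two}
Let $M$ be an induced matching in a $P_5$-free graph.
Let $z_1$ and $z_2$ be non-adjacent vertices that distinguish distinct edges $u_1v_1$ and $u_2v_2$ of $M$, respectively.
Then $z_1$ and $z_2$ have no common neighbor in $V(M)\setminus\{u_1,v_1,u_2,v_2\}$.
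\end{lemma}
\begin{proof}
We may assume that $z_i$ is adjacent to $v_i$.
Note that $z_1,z_2\notin V(M)$.
By Lemma~\ref{lem:mixed}, $z_1\ne z_2$, and each $z_i$ is adjacent to both ends or to neither end of the other edge.
Suppose that $y$ is a common neighbor as in the statement.
If $z_2$ is adjacent to neither $u_1$ nor $v_1$, then $u_1v_1z_1yz_2$ is an induced $P_5$.
So $z_2$ is adjacent to $u_1$, and by symmetry $z_1$ is adjacent to $u_2$.
But then $u_1z_2yz_1u_2$ is an induced $P_5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:p5}]
Let $G$ be a $P_5$-free graph on $n$ vertices, where $n$ is sufficiently large.
Put
\[
x=n^{1/7},\qquad\ell=\ln n,\qquad t=\lceil x^3\ell\rceil,\qquad q=\lfloor x^3/8\rfloor.
\]
By Lemma~\ref{lem:recursion}, it suffices to find a balanced set $A$ with $\simval_G(A)=O(t)$.
Apply Lemma~\ref{lem:dense} with $s=0$ and $\Delta=x^4$.
We obtain a set $X$ with $\simval_G(X)\le6x^3$, and we may assume that outcome (2) holds.
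From now on we work in $F=G[X]$.
Every vertex of $F$ is equal or non-adjacent to at most $2x^4$ vertices of $F$.

We first find large sparse sets that are defined by few neighborhoods.

\begin{claim}\label{cl:sparse}
Suppose that $R\subseteq X$ contains an independent set of size $t$.
Then there is a non-empty independent set $I\subseteq X$ with $\abs I\le9x\ell^2$ such that $Y=R\setminus N[I]$ has at least $t/2$ vertices, and $F[Y]$ has maximum degree at most $\abs Y/x$.
\end{claim}
\begin{clproof}
Let $S\subseteq R$ be an independent set of size $t$, and put $\theta=t/(8x\ell)\ge1$.
Call a vertex \emph{big} if it has more than $\theta$ neighbors in $S$.
For every set $B$ of big vertices, some vertex of $S$ has at least $\abs B/(8x\ell)$ neighbors in $B$.
Choosing such vertices greedily, we find a non-empty set $I\subseteq S$ of size at most $8x\ell^2+1$ that contains a neighbor of every big vertex.

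We now enlarge $I$, always writing $Y=R\setminus N[I]$.
As long as $F[Y]$ has a vertex $z$ of degree greater than $\abs Y/x$, add $z$ to $I$.
The set $I$ stays independent.
Each addition multiplies $\abs Y$ by less than $1-1/x$, so there are at most $x\ell+1$ additions, and finally $\abs I\le9x\ell^2$.
An added vertex $z$ is not big, so $\abs{N[z]\cap S}\le\theta$.
Hence at the end
\[
\abs{S\setminus Y}\le8x\ell^2+1+(x\ell+1)\theta\le t/2.\qedhere
\]
\end{clproof}

Put $R_0=X$, and for $i=1,2,\dots$ proceed as follows.
If $\abs{X\setminus R_{i-1}}\ge n/10$, or if $R_{i-1}$ contains no independent set of size $t$, then stop.
Otherwise apply Claim~\ref{cl:sparse} to $R_{i-1}$ to obtain $I_i$ and $Y_i$, and put $R_i=R_{i-1}\setminus Y_i$.
Let $Y_1,\dots,Y_m$ be the disjoint sets produced, let $U$ be their union, and put $R=X\setminus U$.
Since $t/2\le\abs{Y_i}\le x^4$, we have
\[
m\le2n/t\qquad\text{and}\qquad\abs U\le n/10+x^4.
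\]
The set $U$ may be crossed by large induced matchings, but there are few disjoint ones.

\begin{claim}\label{cl:packing}
The graph $F$ does not have $q$ pairwise vertex-disjoint induced matchings of size $t$ whose edges all cross $U$.
\end{claim}
\begin{clproof}
Suppose that $M_1,\dots,M_q$ are such matchings.
Put $T_j=V(M_j)\cap U$, an independent set of size $t$.
For $p\in T_j$, let $\bar p\in R$ be its partner in $M_j$.
Say that a vertex of $F$ is \emph{far from $M_j$} if it has at most $2t/3$ neighbors in $T_j$.
In particular, every vertex of $T_j$ is far from $M_j$.
The following statements hold.
\begin{enumerate}[(a)]
\item For each $j$, at most $6x^4$ vertices are far from $M_j$.
\item Each vertex is far from at most $6x^4/t$ of the matchings.
\item Two vertices that are not far from $M_j$ have a common neighbor in $T_j$.
\item Let $z_1,z_2$ be equal or non-adjacent vertices that are not far from $M_j$, and let $p_1,p_2\in T_j$. If $z_h$ is adjacent to $\bar p_h$ but not to $p_h$ for $h=1,2$, then $p_1=p_2$.
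\end{enumerate}
Indeed, a vertex far from $M_j$ is equal or non-adjacent to at least $t/3$ vertices of $T_j$.
Together with the bound $2x^4$ and the disjointness of the sets $T_j$, this gives (a) and (b).
Statement (c) is immediate.
If $p_1\ne p_2$ in (d), then $z_1\ne z_2$ by Lemma~\ref{lem:mixed}, and the common neighbor given by (c) contradicts Lemma~\ref{lem:two}.

Let $p\in T_j\cap Y_i$.
Then $\bar p\in R_{i-1}\setminus Y_i\subseteq N[I_i]$, and $\bar p\notin I_i$ because $p\notin N[I_i]$.
So we can choose a neighbor $z(p)\in I_i$ of $\bar p$.
The vertex $z(p)$ is neither equal nor adjacent to any vertex of $Y_i$, and thus distinguishes $p\bar p$.
Call $p$ \emph{good} if $z(p)$ is not far from $M_j$.
As $I_i$ is independent, (d) implies the following.
\begin{enumerate}[(a)]\setcounter{enumi}{4}
\item Each set $T_j\cap Y_i$ contains at most one good vertex.
\end{enumerate}

By Lemma~\ref{lem:mixed}, a given vertex equals $z(p)$ for at most one $p$ in each $T_j$.
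By (b), the number of vertices of $T_1\cup\dots\cup T_q$ that are not good is therefore at most
\[
\sum_{i=1}^m\abs{I_i}\cdot\frac{6x^4}t\le\frac{2n}t\cdot9x\ell^2\cdot\frac{6x^4}t\le108x^6.
\]
Let $d_i$ be the number of good vertices in $Y_i$, and let $J=\{i:d_i\ge2\abs{Y_i}/x\}$.
Then $\sum_{i\notin J}d_i\le2n/x=2x^6$.
Since $qt\ge x^6\ell/9$ and $n$ is large, we get $\sum_{i\in J}d_i\ge qt-110x^6\ge qt/2$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lower}
D:=\sum_{i\in J}d_i^2\ge\frac{(qt/2)^2}m\ge\frac{q^2t^3}{8n}\ge\frac{q^2x^2}8.
\end{equation}

The number $D$ counts ordered pairs $(p,p')$ of good vertices, possibly equal, that lie in a common set $Y_i$ with $i\in J$.
For such a pair, let $p\in T_j$ and $p'\in T_{j'}$.
We divide the pairs into three types.

\emph{Type 1: $p$ and $p'$ are adjacent.}
By the degree bound in Claim~\ref{cl:sparse}, there are at most $\sum_{i\in J}d_i\abs{Y_i}/x\le D/2$ such pairs.

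\emph{Type 2: $p'$ is far from $M_j$.}
By (a), there are at most $6qx^4$ choices of $j$ and $p'$.
By (e), each choice determines $p$.

\emph{Type 3: all remaining pairs.}
By (c), the vertices $z(p)$ and $p'$ have a common neighbor $y\in T_j$, and $y\ne p$.
Consider the path with vertices $p,\bar p,z(p),y,p'$ in this order.
The vertex $z(p)$ is adjacent to neither $p$ nor $p'$, the vertex $y$ is adjacent to neither $p$ nor $\bar p$, and $p$ is not adjacent to $p'$.
Since $F$ is $P_5$-free, $p'$ must be adjacent to $\bar p$.
As $T_{j'}$ is independent, (d) shows that $j$ and $j'$ determine $p$.
By (e), they then determine $p'$.
So there are at most $q^2$ pairs of this type.

Altogether $D/2\le6qx^4+q^2\le q^2(54x+1)$, using $q\ge x^3/9$.
This contradicts~\eqref{eq:lower} for large $n$.
\end{clproof}

Take a maximal family $M_1,\dots,M_k$ of pairwise vertex-disjoint induced matchings of size $t$ whose edges cross $U$.
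By Claim~\ref{cl:packing}, $k<q$.
For each $j$, choose an edge $u_jv_j\in M_j$ and put
\[
Z_j=(X\setminus N[u_j])\cup\{u_j,v_j\}.
\]
Then $V(M_j)\subseteq Z_j$ and $\abs{Z_j}\le2x^4$.
By Lemmas~\ref{lem:basic} and~\ref{lem:mixed}, $\simval_F(Z_j)\le3$.
Let $Z=Z_1\cup\dots\cup Z_k$ and $B=U\cup Z$.
We have $\abs B\le n/10+x^4+2qx^4\le n/2$.

Consider an induced matching of $F$ whose edges cross $B$.
At most $3q$ of these edges have an end in $Z$, since such edges cross $Z$.
The others cross $U$ and avoid every $V(M_j)$, so by maximality there are fewer than $t$ of them.
Hence $\simval_F(B)\le3q+t$.

If $\abs B\ge n/10$, put $A=B$.
Otherwise $\abs U<n/10$, so the construction of $U$ stopped because $R$ contains no independent set of size $t$.
In this case, extend $B$ to a set $A\subseteq X$ of size $\lceil n/10\rceil$.
An edge of $F$ crossing $A$ either crosses $B$ or has both ends in $R$, and an induced matching of $F[R]$ has fewer than $t$ edges.
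In both cases $A$ is balanced in $G$ and $\simval_F(A)\le3q+2t$.
By Lemma~\ref{lem:basic}(3), $\simval_G(A)\le6x^3+3q+2t=O(t)$, as required.
\end{proof}

\section{Sim-width of $H$-free graphs}\label{sec:all}

We now treat the graphs $H$ in parts (1) and (4) of Theorem~\ref{thm:main}, and then combine our results.

\subsection{Bounded sim-width}

\begin{proposition}\label{prop:bounded}
Every $sP_2$-free graph has sim-width at most $s-1$, every $P_4$-free graph has sim-width at most $1$, and every $(P_3+P_1)$-free graph has sim-width at most $2$.
\end{proposition}
\begin{proof}
An $sP_2$-free graph has no induced matching of size $s$, so any branch-decomposition works.

A $P_4$-free graph on at least two vertices can be split into two non-empty parts with either all edges or no edges between them~\cite{Seinsche}.
Split recursively in this way.
For every set $A$ in the recursion, each vertex outside $A$ is adjacent to all of $A$ or to none of it, and so $\simval_G(A)\le1$.

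Let $G$ be $(P_3+P_1)$-free.
By a theorem of Olariu~\cite{Olariu}, every component of the complement of $G$ is triangle-free or complete multipartite.
Thus $V(G)$ splits into parts, with all edges present between distinct parts, such that each part either has no independent set of size $3$ or induces a disjoint union of cliques.
Order $V(G)$ so that each of these cliques is consecutive.
Take the branch-decomposition that displays only initial segments, single vertices, and their complements.
An induced matching with at least two edges has a connected complement, so it lies in one part.
In a part of the first kind it has at most two edges.
In a part of the second kind its edges lie in distinct cliques, and a displayed set splits at most one of the cliques.
Hence $\simw(G)\le2$.
\end{proof}

\subsection{Sim-width proportional to the number of vertices}

\begin{proposition}\label{prop:linear}
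If $H$ contains a cycle, a vertex of degree at least $3$, or an induced $P_2+P_3$, then $\sigma_H(n)=\Theta(n)$.
\end{proposition}

We use the following consequence of Theorem~\ref{thm:tw}.

\begin{lemma}\label{lem:matchings}
Let $W$ be a spanning subgraph of $G$ with $\tw(W)\ge2$.
If $E(W)$ is the union of $r$ induced matchings of $G$, then $\simw(G)\ge\tw(W)/(3r)$.
\end{lemma}
\begin{proof}
Given a branch-decomposition of $V(G)$, take the crossing matching from Theorem~\ref{thm:tw}(2).
At least a $1/r$ fraction of its edges belong to one of the $r$ induced matchings.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
The upper bound is trivial.
Let $W_0$ be a bipartite cubic graph on $k$ vertices from Theorem~\ref{thm:expander}.
It suffices to construct an $H$-free graph on $O(k)$ vertices with sim-width $\Omega(k)$.

Suppose first that $H$ contains a cycle or a vertex of degree at least $3$.
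Obtain $W$ from $W_0$ by replacing each edge with a path of length $\abs{V(H)}+1$.
If $H$ contains a cycle, put $G=W$, which is $H$-free because all its cycles are too long.
Otherwise $H$ contains an induced $K_{1,3}$, and we let $G$ be the line graph of $W$, which is $K_{1,3}$-free.
In both cases $G$ has maximum degree $3$ and contains $W_0$ as a minor.
Each edge of $G$ fails to form an induced matching with at most $12$ other edges, so a greedy coloring splits $E(G)$ into $13$ induced matchings.
By Lemma~\ref{lem:matchings}, $\simw(G)=\Omega(k)$.

It remains to construct a $(P_2+P_3)$-free example.
Let $A,B$ be the parts of $W_0$, and properly color the edges of $W_0$ with colors $1,2,3$, which is possible by K\H{o}nig's theorem.
Obtain $W$ by replacing each edge with a path of length $3$.
Among the new vertices on edges of color $i$, let $A_i$ consist of those with a neighbor in $A$, and $B_i$ of those with a neighbor in $B$.
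This splits $V(W)$ into eight independent classes.
Let $\Theta$ be the graph on these classes formed by the three paths $AA_iB_iB$.
It has nine edges and no cycle of length $3$ or $4$.
The edges of $W$ between two classes adjacent in $\Theta$ form a matching, and $W$ has no other edges.

Obtain $G$ from $W$ by adding all edges between any two distinct classes that are not adjacent in $\Theta$.
The nine matchings remain induced, so $\simw(G)=\Omega(k)$ by Lemma~\ref{lem:matchings}.
Let $uv\in E(G)$, and let $C,C'$ be the classes of $u,v$, so $C\ne C'$.
The class of any vertex outside $N_G[\{u,v\}]$ belongs to $N_\Theta[C]\cap N_\Theta[C']$.
If $C$ and $C'$ are adjacent in $\Theta$, this intersection is $\{C,C'\}$.
Otherwise it contains at most one class.
In both cases $G-N_G[\{u,v\}]$ has maximum degree at most $1$.
Thus $G$ is $(P_2+P_3)$-free.
\end{proof}

\subsection{The classification}

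\begin{proof}[Proof of Theorems~\ref{thm:dichotomy} and~\ref{thm:main}]
Part (1) of Theorem~\ref{thm:main} is Proposition~\ref{prop:bounded}.
Part (2) follows from Propositions~\ref{prop:lower} and~\ref{prop:p5}.
Each graph in part (3) contains an induced $P_3+2P_1$ or $P_4+P_1$, and is an induced subgraph of some $P_5+sP_1$.
So part (3) follows from Propositions~\ref{prop:lower} and~\ref{prop:sqrt}.

For part (4), suppose that Proposition~\ref{prop:linear} does not apply to $H$.
Then $H$ is a disjoint union of paths with no induced $P_2+P_3$.
If all these paths have at most two vertices, then $H$ is an induced subgraph of some $sP_2$.
Otherwise one path has at least three vertices, and all the others are single vertices.
That path has at most five vertices, since $P_6$ contains an induced $P_2+P_3$.
Hence $H=P_k+sP_1$ with $k\in\{3,4,5\}$ and $s\ge0$.
In every case $H$ occurs in one of the parts (1)--(3).

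Theorem~\ref{thm:dichotomy} follows at once from Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We determined the graphs $H$ for which $H$-free graphs have bounded sim-width, and found the order of $\sigma_H(n)$ for every $H$ other than $P_5$.
For $P_5$, a gap remains between the exponents $1/3$ and $3/7$.

\begin{question}
Does every $P_5$-free graph on $n$ vertices have sim-width $O(n^{1/3})$?
\end{question}

The $P_6$-free graphs of large sim-width in~\cite{BKR} are weakly chordal, meaning that neither they nor their complements have an induced cycle of length at least $5$.
Our construction makes no attempt to avoid long induced cycles in the complement.

\begin{question}
Do weakly chordal $P_5$-free graphs have bounded sim-width?
\end{question}

Sim-width is monotone under taking induced minors~\cite{KKST}, so an analogue of Theorem~\ref{thm:dichotomy} for that relation would also be of interest.

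\begin{question}
For which graphs $H$ do the graphs with no induced minor isomorphic to $H$ have bounded sim-width?
\end{question}

\end{document}
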